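\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Transcendence of Hecke-Mahler Series via Liouville's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Luca, Ouaknine, and Worrell used the $p$-adic Subspace Theorem to
  show that $\sum_{n=0}^\infty f(\lfloor n\theta+\alpha\rfloor)\beta^{-n}$
  is transcendental for every non-constant $f\in\mathbb Z[x]$, real
  $\alpha$, real irrational $\theta$, and algebraic $\beta$ with
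  $|\beta|>1$.  We give a short elementary proof, using only Liouville's
  inequality, Cramer's rule, and basic facts about continued fractions.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the Hecke-Mahler series
\begin{equation}
  \sum_{n=0}^\infty f(\lfloor n\theta+\alpha\rfloor)\,\beta^{-n}
  \label{eq:HM}
\end{equation}
has a transcendental sum.  Here $\theta$ and $\alpha$ are real, $\theta$
is irrational, $f\in\mathbb Z[x]$ has positive degree, and $\beta$ is
algebraic with $|\beta|>1$.  After early work of B\"ohmer~\cite{Boh} and
Mahler~\cite{Mah}, Loxton and Van der Poorten~\cite{LP} settled the case
$\alpha=0$ by extending Mahler's method to chains of functional
equations.  Bugeaud and Laurent~\cite{BL} combined that theory with
Ostrowski numeration to treat $f(x)=x$ with any $\alpha$, a case obtained
in~\cite{LOW1} from the $p$-adic Subspace Theorem.  The general result is
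due to Luca, Ouaknine, and Worrell~\cite{LOW2}.  Their proof rests on the
$p$-adic Subspace Theorem and on a result of Lenstra about roots of
lacunary polynomials.  The more recent transcendence criteria of
Nguyen~\cite{Ngu} also depend on the Subspace Theorem.

Our proof needs neither the Subspace Theorem nor Lenstra's result, and it
involves no functional equations.  The arithmetic input is just that a
non-zero algebraic integer has norm at least~$1$ in absolute value.  Let
$F(z)$ be the generating function of the coefficients in~\eqref{eq:HM}.
We start from an observation of~\cite{LOW2}, reproved below: for suitable
$q$, the series $(1-z^q)^{\deg f+1}F(z)$ is a polynomial plus a sparse
series $G$.  The main point is that the exponents $n$ of $G$ have
$n\theta$ in a short arc modulo~$1$, and that this kind of sparsity
survives multiplication.  We can therefore build a polynomial in $z$ and
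$G$ that vanishes to high order at the origin and is still sparse.  Its
first term then dominates at $z=\beta^{-1}$, so its value is both very
small and non-zero.

Several ingredients are classical.  Playing an auxiliary function against
Liouville's inequality is the scheme of Mahler's method~\cite{Mah}.
Sparsity of powers is exploited for integer bases in~\cite{BBCP,Kni}.
Our bound on the order of vanishing (Claim~\ref{claim:zero}) is a
Newton-polygon argument, of the kind used to study supports of algebraic
series; see, e.g.,~\cite{AR}.  As in~\cite{BL}, we deal separately with
unbounded partial quotients, where a direct approximation in the manner
of~\cite{Boh} is enough.

\section{Preliminaries}

We write $\mathbb N=\{0,1,2,\ldots\}$, and $A\ll B$ or $B\gg A$ for
$A=O(B)$.  The \emph{support} $\supp G$ of a power series $G$ is the set
of exponents whose coefficient is non-zero.  For an integer $N\geq1$, we
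say that $P\in\mathbb Z[x,y]$ has \emph{size at most $N$} if its degree
in each variable is at most $N$ and the absolute values of its
coefficients sum to at most $2^N$.  We use Liouville's inequality in the
following form.

\begin{proposition}
  Given algebraic numbers $\gamma$ and $\xi$, there is $C>1$ such that,
  for all $N$ and all $P$ of size at most $N$, either $P(\gamma,\xi)=0$
  or $|P(\gamma,\xi)|\geq C^{-N}$.
  \label{prop:liouville}
\end{proposition}
\begin{proof}
  Choose an integer $b\geq1$ such that $b\gamma$ and $b\xi$ are algebraic
  integers, and let $H\geq1$ bound the moduli of the conjugates of
  $\gamma$ and $\xi$.  Then $b^{2N}P(\gamma,\xi)$ is an algebraic integer
  whose conjugates have modulus at most $(2b^2H^2)^N$.  If it is non-zero
  then its norm has modulus at least~$1$, so we may take
  $C=(2b^2H^2)^{[\mathbb Q(\gamma,\xi):\mathbb Q]}$.
\end{proof}

The next fact is Cramer's rule, applied to a maximal non-singular
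submatrix.

\begin{proposition}
  A system of fewer than $k$ homogeneous linear equations in $k$
  unknowns, with integer coefficients of modulus at most $H\geq1$, has a
  non-zero integer solution whose entries have modulus at most $k!\,H^k$.
  \label{prop:cramer}
\end{proposition}

\section{A Transcendence Condition}

Our condition on a sequence asks that some polynomial in $z$ and its
generating function should begin with a late and isolated term.  The
model is Liouville's series.

\begin{example}
  Let $F(z)=\sum_{k\geq1}z^{k!}$ and $h\geq 2$.  The polynomial
  $P=y-\sum_{k=1}^h x^{k!}$ has size at most $h!$, and
  $P(z,F(z))=z^{(h+1)!}+z^{(h+2)!}+\cdots$.  For large $h$ the first
  exponent far exceeds the size of $P$, and it is followed by a long gap.
\end{example}

We keep these two features, but allow $P$ to have any degree in $y$.

\begin{definition}
  Let $\boldsymbol u=\langle u_n\rangle_{n=0}^\infty$ be an integer
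  sequence of at most polynomial growth and put
  $F(z):=\sum_{n\geq0}u_nz^n$.  We say that $\boldsymbol u$ satisfies
  Condition~$(\dagger)$ if for each integer $L\geq1$ there is $c\geq0$
  with the following property.  For arbitrarily large $g$ there are
  integers $N\geq g$ and $M$, and a polynomial $P$ of size at most $N$,
  such that $P(z,F(z))=\sum_{n\geq M}e_nz^n$, with
  \begin{enumerate}
  \item \emph{High Order}: $M\geq LN$;
  \item \emph{Isolated First Term}: $0<|e_M|\leq M^c$, while $e_{M+r}=0$
    for $0<r<g$ and $|e_{M+r}|\leq r^c|e_M|$ for $r\geq g$.
  \end{enumerate}
  \label{def:cond}
\end{definition}

\begin{theorem}
  If $\boldsymbol u$ satisfies Condition~$(\dagger)$, then
  $\sum_{n=0}^\infty u_n\beta^{-n}$ is transcendental whenever $\beta$ is
  algebraic and $|\beta|>1$.
  \label{thm:criterion}
\end{theorem}
\begin{proof}
  Put $\gamma:=\beta^{-1}$ and assume that $\xi:=F(\gamma)$ is algebraic.
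  Take $C$ from Proposition~\ref{prop:liouville} and fix $L$ with
  $|\gamma|^{L/2}<C^{-1}$.  Apply Definition~\ref{def:cond} with $g$ so
  large that $\sum_{r\geq g}r^c|\gamma|^r<1$ and that
  $2n^c\leq|\gamma|^{-n/2}$ for all $n\geq g$.  Then
  $|P(\gamma,\xi)-e_M\gamma^M|<|e_M\gamma^M|$, whence
  \[
    0<|P(\gamma,\xi)|<2M^c|\gamma|^M\leq|\gamma|^{M/2}
    \leq|\gamma|^{LN/2}<C^{-N}.
  \]
  This contradicts Proposition~\ref{prop:liouville}.
\end{proof}

\section{Hecke-Mahler Series}

For real $t$, let $\{t\}:=t-\lfloor t\rfloor$ and let $\|t\|$ denote the
distance from $t$ to $\mathbb Z$.  We recall some standard facts about
the continued fraction of an irrational number $\theta$; see~\cite{Khi}.
Let $p/q$ be a convergent, in lowest terms and with $q\geq2$, let $q'>q$
be the denominator of the next convergent, and put $\delta:=q\theta-p$.
The sign of $\delta$ alternates from one convergent to the next, and
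\begin{equation}
  0<|\delta|<1/q,\qquad
  \|r\theta\|\geq|\delta|\quad\text{for all integers }0<r<q'.
  \label{eq:best}
\end{equation}
The ratio $q'/q$ is bounded if and only if the partial quotients of
$\theta$ are bounded.  In that case there is $\kappa\in(0,1)$ such that
\begin{equation}
  \|r\theta\|\geq\kappa/r\quad\text{for all integers }r\geq1.
  \label{eq:bad}
\end{equation}

\begin{theorem}
  For all real $\alpha$, all real irrational $\theta$, and all
  non-constant $f\in\mathbb Z[x]$, Condition~$(\dagger)$ holds for the
  sequence $u_n:=f(\lfloor n\theta+\alpha\rfloor)$.
  \label{thm:HM}
\end{theorem}
\begin{proof}
  Fix $L\geq1$.  All implied constants depend at most on $f$, $\theta$,
  $\alpha$, and $L$.  Put $d:=\deg f$, $\sigma:=d+1$, and
  $t_n:=\{n\theta+\alpha\}$.  Given a convergent $p/q$ of $\theta$, define
  \[
    \sum_{n\geq0}w_nz^n:=(1-z^q)^\sigma F(z),\qquad
    Q_N(x,y):=(1-x^q)^\sigma y-\sum_{n<N}w_nx^n .
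  \]
  Thus $|w_n|\ll(n+1)^d$ and $Q_N(z,F(z))=\sum_{n\geq N}w_nz^n$.  Define
  also
  \[
    Z:=\{n\in\mathbb N: t_n-\delta\notin[0,1)\}.
  \]
  Membership of $Z$ means that $t_n\in[0,\delta)$ if $\delta>0$, and that
  $t_n\in[1+\delta,1)$ if $\delta<0$.  Since the $t_n$ are dense in
  $[0,1)$, the set $Z$ is infinite.  By~\eqref{eq:best}, distinct elements
  of $Z$ are at least $q'$ apart.

  We will use three claims, which are proved after the theorem.  The
  first is a variant of the finite-difference computation
  in~\cite[Section~4]{LOW2}.

  \begin{claim}
    If $q$ is sufficiently large, then for all $n\geq\sigma q$:
    \begin{enumerate}
    \item[(i)] if $w_n\neq0$ then $n-iq\in Z$ for some
      $i\in\{0,\ldots,\sigma-1\}$;
    \item[(ii)] $|w_n|\ll n^{d-1}$, and if $n\in Z$ then also
      $|w_n|\gg n^{d-1}$.
    \end{enumerate}
    \label{claim:diff}
  \end{claim}

  \medskip\noindent\textbf{Case 1: unbounded partial quotients.}
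  Take a convergent with $q$ large and $q'\geq L(L+1)\sigma q$.  Let $M$
  be the least element of $Z$ with $M\geq L\sigma q$.  If $Z$ has no
  smaller element, put $N:=\sigma q$.  Otherwise $M\geq q'$, and we put
  $N:=(L+1)\sigma q$.  Either way $M\geq LN$, and
  Claim~\ref{claim:diff}(i) gives $w_n=0$ for $N\leq n<M$.  It also gives
  $w_n=0$ for $M<n<M+q$, because $M$ is the only element of $Z$ in
  $(M-\sigma q,M+q)$.  By Claim~\ref{claim:diff}(ii) we have
  $0<|w_M|\ll M^{d-1}$ and
  \[
    |w_{M+r}|\ll(M+r)^{d-1}\ll r^{d-1}|w_M|\qquad(r\geq1).
  \]
  So, for $q$ large, $P:=Q_N$ has size at most $N$ and meets
  Definition~\ref{def:cond} with $g:=q$ and $c:=d$.

  \medskip\noindent\textbf{Case 2: bounded partial quotients.}
  Define the constants
  \[
    D:=L(\sigma+1)^2+2,\qquad R:=(\sigma+1)D .
  \]

  \emph{Choice of $q$.}
  At most one $t_n$ is zero, so we can fix $n_0\in\mathbb N$ with $t_n>0$
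  for all $n\geq n_0$.  For a small rational $\varepsilon>0$, let $m$ be
  the integer $n\geq n_0$ that minimises $t_n+\varepsilon n$.  It is
  unique because $\theta$ is irrational.  As $\varepsilon\to0$ the minimum
  tends to $0$, by density, and hence $m\to\infty$.  Let $p/q$ be the last
  convergent with $\delta>0$ and $Dq\leq m$.  Since successive
  denominators have bounded ratio,
  \begin{equation}
    Dq\leq m\ll q.
    \label{eq:scale}
  \end{equation}
  In particular $q\to\infty$ as $\varepsilon\to0$, and we may assume that
  $q>\max(n_0,R)$ and that Claim~\ref{claim:diff} applies.  Put
  \[
    G(z):=Q_{\sigma q}(z,F(z))=\sum_{n\geq\sigma q}w_nz^n .
  \]
  We have $m\in Z$, since otherwise $t_{m-q}=t_m-\delta<t_m$, against the
  choice of $m$.  Thus $m\in\supp G$ by Claim~\ref{claim:diff}(ii).
  Moreover, every $n\in\supp G$ satisfies
  $t_n=t_{n-iq}+i\delta<\sigma/q$, with $i$ as in
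  Claim~\ref{claim:diff}(i).

  \smallskip
  \emph{The auxiliary series.}
  Let $A$ be the set of pairs $(j,a)\in\mathbb N^2$ with $j<D$, $a<Dq$,
  and $\{a\theta-j\alpha\}<D/q$.  For integers $b_{j,a}$ to be chosen,
  consider
  \[
    E(z):=\sum_{(j,a)\in A}b_{j,a}\,z^aG(z)^j=\sum_{n\geq0}e_nz^n .
  \]
  Each exponent that occurs on multiplying out has the form
  $n=a+n_1+\cdots+n_j$, where $(j,a)\in A$ and
  $n_1,\ldots,n_j\in\supp G$.  For such $n$,
  \begin{equation}
    \{n\theta\}=\{a\theta-j\alpha\}+t_{n_1}+\cdots+t_{n_j}
    <\frac{R-1}{q}.
    \label{eq:add}
  \end{equation}
  Indeed, the middle expression is non-negative, congruent to $n\theta$
  modulo~$1$, and less than $(D+(D-1)\sigma)/q\leq(R-1)/q<1$.

  \begin{claim}
    Let $t$ be real and let $h$ be an integer with $1\leq h<q$.  Among any
    $q$ consecutive integers $n$, at least $h-1$ and at most $h+1$ satisfy
    $\{n\theta+t\}<h/q$.
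    \label{claim:count}
  \end{claim}

  \begin{claim}
    If the $b_{j,a}$ are not all zero, then $e_n\neq0$ for some $n<Dm$.
    \label{claim:zero}
  \end{claim}

  Put $N:=Rq$.  We require that $e_n=0$ for all $n<LN$, which is a
  homogeneous linear system in the $b_{j,a}$.  By Claim~\ref{claim:count},
  the number of unknowns lies between $D^2(D-1)$ and $D^2(D+1)$.
  By~\eqref{eq:add} and the same claim, applied to $LR$ blocks of length
  $q$, the number of non-trivial equations is at most
  \[
    LR\cdot R=D^2(D-2)<D^2(D-1).
  \]
  For $j<D$, the coefficient of $z^n$ in $G^j$ is an integer of modulus
  $\ll(n+1)^{\sigma D}$.  Hence Proposition~\ref{prop:cramer} provides a
  non-zero solution with $|b_{j,a}|\leq q^{O(1)}$.  We then have
  $E(z)=P(z,F(z))$ for
  \[
    P(x,y):=\sum_{(j,a)\in A}b_{j,a}\,x^a\,Q_{\sigma q}(x,y)^j .
  \]
  The degree of $P$ in each variable is at most $Dq+D\sigma q=N$, and the
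  absolute values of its coefficients sum to at most $q^{O(1)}$.  So $P$
  has size at most $N$ once $q$ is large.

  \smallskip
  \emph{The first term.}
  By Claim~\ref{claim:zero} and~\eqref{eq:scale}, there is a least $M$
  with $e_M\neq0$, and $LN\leq M\ll q$.  Put $g:=\kappa q/R\leq N$.  If
  $r>0$ and $e_{M+r}\neq0$, then~\eqref{eq:add} applies to both $M$ and
  $M+r$.  Thus $\|r\theta\|<R/q$, and~\eqref{eq:bad} gives $r>g$.
  Finally, $|e_M|\geq1$; for $n\geq M$ we have $|e_n|\leq n^{O(1)}$,
  because $M\geq q$; and for $r\geq g$ we have $M+r\ll r$.  Hence there is
  a constant $c$ such that, for $q$ large, $|e_M|\leq M^c$ and
  $|e_{M+r}|\leq r^c|e_M|$ for all $r\geq g$.  Since $g\to\infty$ as
  $\varepsilon\to0$, Condition~$(\dagger)$ holds.
\end{proof}

We now supply the deferred proofs.

\begin{proof}[Proof of Claim~\ref{claim:diff}]
  Write $k_n:=\lfloor n\theta+\alpha\rfloor$.  For $n\geq\sigma q$ we have
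  $w_n=\sum_{i=0}^\sigma(-1)^i\binom{\sigma}{i}f(k_{n-iq})$.  As
  $\sigma>\deg f$,
  \begin{equation}
    \sum_{i=0}^\sigma(-1)^i\binom{\sigma}{i}f(x-iy)=0
    \qquad\text{for all real }x,y.
    \label{eq:kill}
  \end{equation}
  Also, from $q\theta=p+\delta$ we get, for all integers $n$ and $i$,
  \begin{equation}
    k_{n-iq}=k_n-ip+\lfloor t_n-i\delta\rfloor .
    \label{eq:shift}
  \end{equation}

  (i) Suppose that none of $n,n-q,\ldots,n-(\sigma-1)q$ lies in $Z$.
  Repeated use of the case $i=1$ of~\eqref{eq:shift} gives
  $k_{n-iq}=k_n-ip$ for $0\leq i\leq\sigma$.  So $w_n=0$
  by~\eqref{eq:kill}.

  (ii) We have $f(k_{n-iq})=f(n\theta+\alpha-iq\theta)+O(n^{d-1})$ for
  $0\leq i\leq\sigma$, so~\eqref{eq:kill} gives the upper bound.  Now let
  $n\in Z$ and $q\geq\sigma$, so that $\sigma|\delta|<1$.  Then
  $\lfloor t_n-i\delta\rfloor=\eta$ for all $1\leq i\leq\sigma$, where
  $\eta:=-\delta/|\delta|$.  Subtracting~\eqref{eq:kill}, with
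  $x=k_n+\eta$ and $y=p$, from the formula for $w_n$ leaves
  \[
    w_n=f(k_n)-f(k_n+\eta).
  \]
  Both polynomials $f(x)-f(x\pm1)$ have degree exactly $d-1$.  Since
  $k_n=n\theta+O(1)$ and $n\geq\sigma q$ is large, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:count}]
  After changing $t$, we may assume that the integers are
  $0,\ldots,q-1$.  The $q$ points $t+np/q$ are equally spaced in
  $\mathbb R/\mathbb Z$, and $n\theta+t$ exceeds $t+np/q$ by
  $n\delta/q\in[0,1/q)$.  So the inequality holds for the $h-1$ values of
  $n$ for which $t+np/q$ lies in the arc $[0,(h-1)/q)$.  It can hold only
  for the $h+1$ values for which $t+np/q$ lies in the arc $[-1/q,h/q)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:zero}]
  Multiply out $E$, without collecting like powers, into non-zero terms
  $b_{j,a}w_{n_1}\cdots w_{n_j}z^n$, where $n=a+n_1+\cdots+n_j$ and
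  $n_1,\ldots,n_j\in\supp G$.  There is at least one such term, since
  $G\neq0$.  Give each term the weight $\{n\theta\}+\varepsilon n$.  This
  depends only on $n$ and tends to infinity with $n$, so there is a term
  of least weight.  Let $n^*$ be its exponent.

  By~\eqref{eq:add}, the weight of a term equals
  \[
    \{a\theta-j\alpha\}+\varepsilon a
    +\sum_{i=1}^j(t_{n_i}+\varepsilon n_i).
  \]
  Recall that $m$ is the unique minimiser of $t_n+\varepsilon n$ on
  $\supp G$.  Every term with exponent $n^*$ has least weight, so it has
  $n_1=\cdots=n_j=m$; otherwise, replacing some $n_i$ by $m$ would give a
  lighter term.  Thus $n^*=a+jm$.  Since $0\leq a<Dq\leq m$, this equation
  determines $j$ and $a$.  Hence exactly one term has exponent $n^*$, so
  $e_{n^*}\neq0$, and $n^*<(j+1)m\leq Dm$.
\end{proof}

The theorem of Luca, Ouaknine, and Worrell is now immediate from
Theorems~\ref{thm:criterion} and~\ref{thm:HM}.

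\begin{theorem}
  The number
  $\sum_{n=0}^\infty f(\lfloor n\theta+\alpha\rfloor)\beta^{-n}$ is
  transcendental for every non-constant $f\in\mathbb Z[x]$, every real
  $\alpha$, every real irrational $\theta$, and every algebraic $\beta$
  with $|\beta|>1$.
\end{theorem}

\end{document}
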